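\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\One}{\mathbf{1}}

\title{Exit time tails from pairwise decorrelation:\\ a short proof, with a matching example}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\CC$ be a set of states of a stationary Markov process. Hammond, Mossel
and Pete bounded the probability of staying in $\CC$ up to time $t$ in terms of
the rate at which the single event $\CC$ decorrelates. We prove their theorem
in a few lines, with a better constant, by applying the Cauchy--Schwarz
inequality to the event of not having left $\CC$ so far.

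The same argument removes the logarithmic loss in the case of polynomial decay.
We also give reversible examples in which the stretched exponential bound is
attained, answering a question of those authors in the negative.
\end{abstract}

\section{Introduction}

This note concerns the {\bf exit time} of a stationary Markov process from a
set $\CC$, whose tail is
\[
q(t):=\Prob\big[\omega_s\in\CC\text{ for all }0\le s\le t\big]\,.
\]
For a reversible chain with a {\bf spectral gap}, $q(t)$ decays exponentially
whenever $q(0)<1$; see \cite{AKS,AFWZ} and \cite[Theorem 5.4]{MORSS}. Hammond,
Mossel and Pete \cite[Theorem 1.1]{HMP} showed that $q(t)$ can be bounded with
no gap at all, given only the {\bf pairwise decorrelation} of $\CC$ itself. A
qualitative precursor, for percolation crossings, is
\cite[Corollary 5.1]{BKS}.

The proof in \cite{HMP}, which is the only one we know of, introduces the set
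of bad states from which $\CC$ is too likely to be occupied one step later. It
bounds the measure of this set, splits trajectories according to their last
visit to it, estimates the pieces by induction, and sums the estimates. A
recent lemma of Bhamidi, Budhiraja and Ray \cite[Lemma 5.1]{BBR} handles such a
bad set with a supermartingale instead. It leads to a bound of the same shape,
but with half the exponent in the geometric term.

Our proof has no bad set and does not decompose trajectories. The observation
is that, as long as the event of having stayed in $\CC$ is not too rare,
conditioning on it cannot raise the chance of being in $\CC$ one step later by
much. So $q$ falls by a fixed factor at every step until it is already small.

The equal time steps, the threshold $(1+p)/2$ and the choices of $k$ below are
taken from \cite{HMP}. So is the use of Cauchy--Schwarz, which is applied there
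to the bad set. Recursions for hitting time tails, with an error given by a
mixing coefficient, are also standard for mixing processes; see, e.g.,
\cite{Abadi}. What matters here is that the error carries a factor $\sqrt{q}$.

\subsection{The exit time bound}

Let $(\omega_t)$ be a Markov process, not necessarily reversible or ergodic,
started from a stationary probability measure $\pi$. Write
$(T_tg)(\omega):=\E[g(\omega_t)\mid\omega_0=\omega]$. Fix a set of states
$\CC$, and put $f:=\One_\CC$ and $p:=\pi(\CC)$. We take $0<p<1$, since there is
nothing to prove otherwise. As in \cite{HMP}, the hypothesis is that
\begin{equation}\label{e.decorr}
\Var[T_sf]\le d(2s)\,\Var[f]=p(1-p)\,d(2s)\qquad\text{for all }s>0\,.
\end{equation}
For a reversible process, the left side equals
$\Prob[\omega_0,\omega_{2s}\in\CC]-p^2$. In discrete time, non-integer times
are rounded down, so that $T_s$ means $T_{\lfloor s\rfloor}$.

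\begin{theorem}\label{t.main}
If \eqref{e.decorr} holds, then for every $t>0$ and every integer $k\ge1$,
\begin{equation}\label{e.main}
q(t)\le\max\left\{\Big(\frac{1+p}{2}\Big)^k,\ 
\frac{4p}{1-p}\,d\Big(\frac{2t}{k}\Big)\right\}.
\end{equation}
Consequently, for $\alpha>0$ and $t\to\infty$,
\[
q(t)\le
\begin{cases}
O\big(t^{-\alpha}(\log t)^\alpha\big) & \text{if } d(t)=O(t^{-\alpha}),\\[2pt]
\exp\big(-\Omega(t^{\alpha/(1+\alpha)})\big)
& \text{if } d(t)\le\exp(-\Omega(t^\alpha)),
\end{cases}
\]
with constants depending only on $p$, $\alpha$ and the constants in the
hypothesis on $d$.
\end{theorem}

\noindent{\bf Remark.} This contains all of \cite[Theorem 1.1]{HMP}. The bound
there has a sum in place of our maximum, and the larger constant $16p/(1-p)^2$
in place of $4p/(1-p)$. The rates there are $t^{-\alpha+o(1)}$ and
$\exp(-t^{\alpha/(1+\alpha)+o(1)})$.

\medskip
\noindent{\bf Motivation.} The theorem was devised for {\bf dynamical
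percolation}, where a crossing event decorrelates much faster than the whole
configuration mixes. Applied in many disjoint slabs, it shows that the lifetime
of a crossing has a superpolynomially small tail \cite[Corollary 4.1]{HMP}. The
other general result of that paper, \cite[Theorem 1.2]{HMP}, assumes a spectral
gap and is not discussed here.

\subsection{Sharpness of the two rates}

The next two results are not needed for Theorem~\ref{t.main}. The first says
that the logarithm can be dropped. The power of $t$ cannot be improved in
general, by \cite[Section 3.1]{HMP}.

\begin{proposition}\label{p.poly}
If \eqref{e.decorr} holds with $d(t)=O(t^{-\alpha})$, then
$q(t)=O(t^{-\alpha})$.
\end{proposition}

It is asked in \cite[Question 3.1]{HMP} whether exponential decay of $d$ forces
exponential decay of $q$. The case $\alpha=1$ of the second result shows that
it does not.

\begin{proposition}\label{p.sharp}
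For each $\alpha\in(0,1]$, there are a reversible continuous time Markov chain
and a set $\CC$, with $p=1/2$, such that \eqref{e.decorr} holds with
$d(t)=257\exp(-t^\alpha/6)$, while
$q(t)\ge\exp\big(-O(t^{\alpha/(1+\alpha)})\big)$.
\end{proposition}

\section{Proofs}

Throughout this section, $\lambda:=(1+p)/2$ and $K:=4p/(1-p)$.

\subsection{The exit time bound}

\begin{proof}[\bf Proof of Theorem~\ref{t.main}]
Let $u\ge0$ and $s>0$, and let $A$ be the event that the process stays in $\CC$
during $[0,u]$. Since $T_sf(\omega_u)$ has mean $p$ and variance $\Var[T_sf]$,
the Markov property, Cauchy--Schwarz and \eqref{e.decorr} give
\[
q(u+s)\le\E\big[\One_A\,T_sf(\omega_u)\big]
\le p\,q(u)+\sqrt{q(u)\,p(1-p)\,d(2s)}\,.
\]
If $q(u)\ge K\,d(2s)$, the square root is at most $\frac{1-p}{2}\,q(u)$, so
$q(u+s)\le\lambda\,q(u)$. If not, then $q(u+s)\le q(u)<K\,d(2s)$. In both cases,
\begin{equation}\label{e.step}
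q(u+s)\le\max\big\{\lambda\,q(u),\ K\,d(2s)\big\}\,.
\end{equation}
Applying this $k$ times with $s=t/k$, starting from $q(0)\le1$, proves
\eqref{e.main}.

For the polynomial rate, take $k=\lceil\alpha\log t/\log(1/\lambda)\rceil$.
Then $\lambda^k\le t^{-\alpha}$ and $d(2t/k)=O((k/t)^\alpha)$. For the
stretched exponential rate, take $k=\lceil t^{\alpha/(1+\alpha)}\rceil$. Then
$(2t/k)^\alpha\ge t^{\alpha/(1+\alpha)}$ for $t\ge1$, so both terms in
\eqref{e.main} are at most $\exp(-\Omega(t^{\alpha/(1+\alpha)}))$.
\end{proof}

\noindent{\bf Remark.} No regularity of paths is involved. One may let $A$
inspect only the times $0,s,2s,\dots,u$, and the same lines then bound the
larger probability $\Prob[\omega_{jt/k}\in\CC\text{ for }0\le j\le k]$.

\subsection{Removing the logarithm}

It suffices to use \eqref{e.step} with steps that grow geometrically.

\begin{proof}[\bf Proof of Proposition~\ref{p.poly}]
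Since $\Var[T_sf]\le\Var[f]$, we may assume that $d(2s)=Bs^{-\alpha}$ for all
$s>0$, with $B$ large enough. Put $r:=\lambda^{-1/\alpha}>1$ and
$M:=\max\{1,\,KB(r-1)^{-\alpha}/\lambda\}$. With $u=r^j$ and $s=(r-1)r^j$,
inequality \eqref{e.step} gives
\[
q(r^{j+1})\le\max\big\{\lambda\,q(r^j),\ M\lambda^{j+1}\big\}\,.
\]
Hence $q(r^j)\le M\lambda^j=Mr^{-j\alpha}$ for all $j\ge0$. As $q$ is
non-increasing, $q(t)\le M(r/t)^\alpha$ for all $t\ge1$.
\end{proof}

\section{Examples concerning Theorem~\ref{t.main}}

\subsection{A slow mode that the event does not see}

As in \cite[Section 3.1]{HMP}, we use a symmetric weighted path. Ours has a
trap at each end, and its weights are chosen so that the slow mode created by
the traps is orthogonal to $f$.

Fix $n\ge8$, and take the path with vertices $-(n+1),\dots,-1,1,\dots,n+1$.
Give the vertices $\pm j$ the mass $m_j$, where
\[
m_j:=2^{-j}\quad(1\le j\le n),\qquad m_{n+1}:=n\,2^{-n-1}\,.
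\]
Give the edge $(-1,1)$ conductance $1/2$, and the two edges $\pm(j-1,j)$
conductance
\[
c_j:=2^{1-j}\,\frac{2n+1-j}{n}\qquad(2\le j\le n+1)\,.
\]
The chain crosses an edge at a rate equal to its conductance divided by the
mass of the current vertex. It is reversible, with $\pi$ proportional to the
masses. Let $\CC:=\{-n,\dots,-1\}\cup\{n+1\}$. Then $F:=2f-1$ is an odd
function, so $p=1/2$. We claim that
\begin{equation}\label{e.example}
\Var[T_tf]\le e^{-t/3}\,\Var[f]\qquad\text{and}\qquad
q(t)\ge2^{-n}e^{-2t/n}\,.
\end{equation}

For the second bound, the total mass is at most $4$, so
$\pi(n+1)\ge n2^{-n-3}\ge2^{-n}$. The chain leaves the vertex $n+1$ at rate
$c_{n+1}/m_{n+1}=2/n$, and the bound follows.

For the first, note that the generator $Q$ preserves odd functions. Identify
such a function $g$ with $(g_1,\dots,g_{n+1})$, and use the inner product
$\langle g,h\rangle:=\sum_{j=1}^{n+1}m_jg_jh_j$. With the conventions $g_0:=0$,
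$c_1:=1$ and $c_{n+2}:=0$,
\begin{gather*}
-m_j(Qg)_j=c_j(g_j-g_{j-1})-c_{j+1}(g_{j+1}-g_j)\,,\\
\langle g,-Qg\rangle=\sum_{j=1}^{n+1}c_j(g_j-g_{j-1})^2\,.
\end{gather*}
Let $\phi_j:=2^j$ for $1\le j\le n+1$. For these $j$ we have
$c_j(\phi_j-\phi_{j-1})=(2n+1-j)/n$. Also, $m_j\phi_j$ equals $1$ for $j\le n$
and equals $n$ for $j=n+1$. Therefore
\[
-Q\phi=\phi/n\qquad\text{and}\qquad\langle F,\phi\rangle=-n+n=0\,.
\]

A standard Hardy-type estimate controls the other eigenvalues. Suppose that
$g_{n+1}=0$, and let $D^2:=\sum_{j=1}^n2^{-j}(g_j-g_{j-1})^2$. The triangle
inequality, applied to $g_j=(g_j-g_{j-1})+g_{j-1}$, gives
$\|g\|\le D+\|g\|/\sqrt2$. Since $c_j\ge2^{1-j}$ for $j\le n$, we get
\[
\|g\|^2\le12D^2\le6\,\langle g,-Qg\rangle\,.
\]
This holds on a subspace of codimension one. By the min-max principle, $-Q$ has
at most one eigenvalue below $1/6$ on odd functions, counted with multiplicity,
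and this must be the eigenvalue $1/n$ of $\phi$. As $F$ is orthogonal to
$\phi$, we have $\|T_tF\|\le e^{-t/6}\|F\|$, which completes the proof of
\eqref{e.example}.

These finite irreducible chains already settle \cite[Question 3.1]{HMP}. They
all have $p=1/2$ and $d(t)=e^{-t/6}$, but the exponential rate of decay of $q$
is at most $2/n$.

\subsection{Attaining the stretched exponential rate}

\begin{proof}[\bf Proof of Proposition~\ref{p.sharp}]
Choose $n\ge8$ with probability $2^{7-n}$, and run the $n$th chain above in
stationarity at speed $n^{1-1/\alpha}$. This is a reversible chain on the
disjoint union of the paths. Let $\CC$ be the union of the corresponding sets.
It has conditional probability $1/2$ on every path, so \eqref{e.example} gives
\[
\frac{\Var[T_{t/2}f]}{\Var[f]}
\le\sum_{n\ge8}2^{7-n}\exp\big(-t\,n^{1-1/\alpha}/6\big)
\le e^{-t^\alpha/6}+2^{8-t^\alpha}\le257\,e^{-t^\alpha/6}\,.
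\]
Here we split the sum at $n=t^\alpha$, and used that
$t\,n^{1-1/\alpha}\ge t^\alpha$ for $n\le t^\alpha$. On the other hand,
\eqref{e.example} gives $q(t)\ge2^{7-2n}\exp(-2t\,n^{-1/\alpha})$ for every
$n\ge8$. Taking $n=\lceil t^{\alpha/(1+\alpha)}\rceil$ for large $t$ finishes
the proof.
\end{proof}

\end{document}
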